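\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{{\mathfrak m}}
\renewcommand{\d}{{\rm d}}
\newcommand{\E}{{\sf E}}
\newcommand{\B}{{\sf B}}
\newcommand{\md}{{\sf md}}
\newcommand{\ks}{{\sf KS}}
\newcommand{\hs}{{\sf HS}}
\newcommand{\kse}{{\sf ks}}
\newcommand{\CAT}{{\sf CAT}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
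\newcommand{\lims}{\varlimsup}
\newcommand{\limi}{\varliminf}

\begin{document}
\title{Korevaar-Schoen's energy and flatness in measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the doubling metric measure spaces on which the limit defining Korevaar-Schoen's energy exists for Lipschitz maps with arbitrary metric target:
\begin{itemize}
\item[-] the approximate energies converge if and only if the blow-ups of the space converge in measure to its normed tangent spaces, a condition that some purely unrectifiable spaces satisfy,
\item[-] the approximate energy densities converge almost everywhere if and only if the space is rectifiable.
\end{itemize}
Under a Poincar\'e inequality these statements cover all Sobolev maps, and the limit is also a $\Gamma$-limit. Doubling and Poincar\'e alone do not give existence of the limit, even for real valued functions. For $\CAT(0)$ targets they do give metric differentiability, lower semicontinuity and a unique solution of the Dirichlet problem.
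\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{KS93} Korevaar and Schoen defined the energy of a metric valued map through averaged difference quotients. For a map $u$ from a metric measure space $(\X,\sfd,\mm)$ to a metric space $\Y$ and $p\in(1,\infty)$, put
\[
\kse_{p,r}[u](x):=\Big(\fint_{B_r(x)}\frac{\sfd_\Y^p(u(x),u(y))}{r^p}\,\d\mm(y)\Big)^{1/p},\qquad \E_{p,r}(u):=\int\kse_{p,r}^p[u]\,\d\mm .
\]
The energy is then
\begin{equation}\label{eq:lim}
\E_p(u):=\lim_{r\downarrow0}\E_{p,r}(u).
\end{equation}
To use this definition one has to know that the limit exists and is lower semicontinuous in $u$. This was proved in \cite{KS93} for Riemannian domains, and in \cite{KuS03} under a strong measure contraction property. Gigli and Tyulenev \cite{GT} found a first order proof which applies to ${\sf RCD}(K,N)$ spaces. They assume that $\X$ is uniformly locally doubling, supports a Poincar\'e inequality and is \emph{strongly rectifiable}, i.e.\ is covered by pieces which are almost isometric to subsets of $\R^d$ and on which $\mm$ is absolutely continuous. They prove that $\kse_{p,r}[u]$ converges a.e.\ and in $L^p$ \cite[Theorem 3.13]{GT}, that $\E_2$ is lower semicontinuous \cite[Theorem 4.16]{GT}, and that the Dirichlet problem for $\CAT(0)$ targets has a unique solution \cite[Theorem 6.4]{GT}. After their Lemma 3.11 they leave open whether the limit \eqref{eq:lim} exists without the rectifiability assumption.

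Later work has provided further sufficient conditions. Oleinik \cite{Ole} treated general kernels, again on strongly rectifiable spaces. For real valued functions the limit is known to exist under various assumptions on the tangent cones \cite{Gor,HP,MR}, and $\Gamma$-limits along subsequences are studied in \cite{AB}. In the converse direction, the closest result we know is due to Caama\~no, Durand-Cartagena, Jaramillo, Prieto and Soultanis \cite{CDJPS}: if all Lipschitz maps from $\X$ to $c_0$ are a.e.\ metrically differentiable, then $\X$ is rectifiable. The existence of \eqref{eq:lim} is much weaker information than a pointwise first order expansion, and we shall see that it does not imply rectifiability.

\bigskip

In this paper we find the exact condition on the source space. A doubling space has at a.e.\ point a finite dimensional normed tangent space $T_x\X$, made of velocities of curve fragments. Under a Poincar\'e inequality it is Cheeger's tangent space. We call $\X$ \emph{flat in measure} if, as $r\downarrow0$, the spaces $(\X,\sfd/r,x)$ converge to $T_x\X$ in the pointed Gromov-Hausdorff sense, in measure with respect to $x$. For a uniformly locally doubling $\X$ and any $p\in(1,\infty)$ we prove the following.
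\begin{itemize}
\item[i)] The limit \eqref{eq:lim} exists for all targets and all Haj\l asz-Sobolev maps if and only if $\X$ is flat in measure. In this case $\kse_{p,r}[u]$ converges in $L^p$ to the $L^p$-mean of the metric differential over the unit ball of $T_x\X$ (Theorem \ref{thm:main}).
\item[ii)] The densities $\kse_{p,r}[u]$ converge a.e.\ for all such maps if and only if $\X$ is rectifiable (Theorem \ref{thm:ae}). In both (i) and (ii) it suffices to test Lipschitz maps into $c_0$.
\end{itemize}
Suppose now that $\X$ also supports a $p$-Poincar\'e inequality, so that every map of finite energy is Haj\l asz-Sobolev.
\begin{itemize}
\item[iii)] If $\X$ is flat in measure, then $\E_{p,r}$ $\Gamma$-converges to $\E_p$, which is therefore lower semicontinuous (Theorem \ref{thm:gamma}).
\item[iv)] With no flatness assumption, Sobolev maps into $\CAT(0)$ spaces have Hilbertian metric differentials and the upper energy is lower semicontinuous. The limit \eqref{eq:lim} exists for all $\CAT(0)$ targets if and only if it exists for the target $\R$. For $p=2$ the Dirichlet problem has a unique solution (Theorems \ref{thm:catdiff}, \ref{thm:caten}, \ref{thm:dir}).
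\item[v)] There is such an $\X$ which is flat in measure and purely unrectifiable. There is another one on which the limit \eqref{eq:lim} exists for no non-constant real valued Sobolev function (Theorem \ref{thm:ex}). In particular the question in \cite{GT} has a negative answer.
\end{itemize}

Let us describe the arguments. Starting from a.e.\ point one can move along fragments in any direction of a chart $\varphi$, and along fragments every Lipschitz map is metrically differentiable. So maps are metrically differentiable at those scales at which $\varphi$ is almost injective, and this turns out to be equivalent to flatness. The weak continuity of the differential then forces the rescaled measure to be close to a Lebesgue measure. For the converse we superpose bump functions at widely separated scales. The resulting map separates nearby points at prescribed scales, while at intermediate scales it sees only the increments of $\varphi$. Its energy can thus converge only if $\varphi$ is almost injective. For $\CAT(0)$ targets, the comparison inequality determines the differential of $\sfd^2_\Y(u(x),u(\cdot))$ near $x$ to leading order, and the Poincar\'e inequality allows us to integrate this information.

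We rely on the calculus along fragments of Bate \cite{Bate}, Schioppa \cite{Sch} and Bate, Eriksson-Bique and Soultanis \cite{BES}. Lemmas \ref{le:md} and \ref{le:blow} adapt results of Cheeger, Kleiner and Schioppa \cite{CKS}, which in turn extend Kirchheim's theorem \cite{Kir}. Oscillation across scales was used in \cite{KM} to disprove metric differentiability on the Heisenberg group. For functions on $\R^d$, the $\Gamma$-convergence in (iii) is due to Ponce \cite{Pon}. The differentiability in (iv) is a nonlinear counterpart of \cite{CK09}; for maps from Carnot groups and inverse limits of graphs to spaces with curvature bounds see \cite{Pau,CKS}.

\section{Preliminaries}

\subsection{Doubling spaces and Sobolev maps}

In the whole paper $(\X,\sfd)$ is complete and separable, and $\mm$ is a non-zero Borel measure, finite on bounded sets and uniformly locally doubling: $\mm(B_{2r}(x))\le C(R)\mm(B_r(x))$ for $r<R$. Then $\X$ is proper and Lebesgue's differentiation theorem holds. Moreover
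\begin{equation}\label{eq:por}
\sfd(y,K)=o(\sfd(y,x))\quad\text{as }y\to x,\qquad\text{if $x$ is a density point of $K$}.
\end{equation}
The operators $A_rg(x):=\fint_{B_r(x)}g\,\d\mm$, $r<1$, are uniformly bounded on $L^1$ and converge strongly to the identity \cite[Lemma 3.11]{GT}. We write $K^r$ for the closed $r$-neighbourhood of $K$. The space $\R^n$ carries the \emph{sup norm} $|\cdot|$, and $I^n:=[-1,1]^n$.

Fix $p\in(1,\infty)$. Targets $(\Y,\sfd_\Y,\bar y)$ are pointed and complete, and $L^p(\X,\Y)$ consists of the Borel maps with separable range such that $\sfd_\Y(u,\bar y)\in L^p$. Such a map belongs to $\ks^{1,p}(\X,\Y)$ if $\limi_{r\downarrow0}\E_{p,r}(u)<\infty$. It belongs to $\hs^{1,p}(\X,\Y)$ if it has a \emph{Haj\l asz gradient}, that is, a non-negative $G\in L^p$ with
\[
\sfd_\Y(u(x),u(y))\le\sfd(x,y)\big(G(x)+G(y)\big)
\]
for all $x,y$ outside a null set with $\sfd(x,y)\le1$. In this case $u$ is \emph{Lusin-Lipschitz}, i.e.\ almost all of $\X$ is covered by countably many compact sets on which $u$ is Lipschitz, and for $r<1$
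\begin{equation}\label{eq:dom}
\kse^p_{p,r}[u]\le2^p\big(G^p+A_r(G^p)\big).
\end{equation}
The right hand side converges in $L^1$. Hence, for functions bounded by a multiple of it, a.e.\ convergence along a sequence $r_k\downarrow0$ implies $L^1$ convergence. We also note that for any Borel set $K$
\begin{equation}\label{eq:off}
A_r\big(\chi_{\X\setminus K}(1+G^p)\big)\to0\qquad\text{a.e.\ on }K.
\end{equation}

We say that $\X$ supports a $p$-Poincar\'e inequality if for every $r_0$ there are $C,R\geq1$ such that $\fint_{B_r(x)}|f-A_rf(x)|\,\d\mm\le Cr(\fint_{B_{Rr}(x)}\lip(f)^p\,\d\mm)^{1/p}$ for all Lipschitz $f$, $x\in\X$ and $r<r_0$. The inequality then holds for Sobolev functions, with the minimal weak upper gradient $|Df|$ in place of $\lip(f)$. The space $W^{1,p}(\X,\Y)$ and $|Du|$ are defined by post-composition with $1$-Lipschitz functions. Bounds on $|Du|$ are stable under $L^p$ convergence of the maps and weak $L^p$ convergence of the bounds, see \cite[Section 2.2]{GT}. We shall use the following facts from \cite[Propositions 2.15 and 2.17, Proposition 3.9 and its proof, Corollary 3.10, Remark 3.17]{GT}.

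\begin{proposition}\label{prop:GT}
There is $C>0$, depending on $\X$ and $p$, such that:
\begin{itemize}
\item[i)] For $w\in L^p(\X)$ and small $r$ there is a locally Lipschitz function $w^r$ with $\|w-w^r\|_{p}\le Cr\|\kse_{p,r}[w]\|_{p}$ and $\lip(w^r)\le C\,\kse_{p,r}[w]$.
\item[ii)] $\hs^{1,p}\subset\ks^{1,p}\subset W^{1,p}$. We have $|Du|\le2G$ for any Haj\l asz gradient $G$, and $|Du|\le CH$ for any weak $L^p$ limit $H$ of $\kse_{p,r_k}[u]$ with $r_k\downarrow0$.
\item[iii)] Under a $p$-Poincar\'e inequality the three spaces coincide, and $G$ can be chosen with $\|G\|_p\le C\||Du|\|_p$.
\end{itemize}
\end{proposition}

\subsection{Charts and metric differentials}

A \emph{fragment} in $A\subset\X$ is a Lipschitz map $\gamma:T\to A$, where $T\subset\R$ is compact and has positive measure. Its metric speed is denoted by $|\gamma'|$. A property holds \emph{along fragments in $A$} if there is an $\mm$-null set $N$ such that it holds at a.e.\ $t\in T$ for every fragment in $A\setminus N$.

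\begin{definition}[Charts]\label{def:chart}
A chart is a Borel set $U$ together with a Lipschitz map $\varphi:\X\to\R^n$, $n\ge0$, such that for some $C>0$:
\begin{itemize}
\item[a)] for every Lipschitz $f:\X\to\R$ there is a Borel map $\d f:U\to(\R^n)^*$ with $|\d f|\le C\,\Lip(f)$ and $(f\circ\gamma)'_t=\d_{\gamma_t}f((\varphi\circ\gamma)'_t)$ along fragments in $U$,
\item[b)] for every Borel $A\subset U$ with $\mm(A)>0$ and every ball $B\subset\R^n$ there is a fragment $\gamma$ in $A$ with $(\varphi\circ\gamma)'\in B$ a.e.
\end{itemize}
An atlas is a countable family of disjoint charts covering almost all of $\X$.
\end{definition}

\begin{theorem}\label{thm:atlas}
$\X$ has an atlas. Under a $p$-Poincar\'e inequality it can be chosen so that for every chart, every Lipschitz $f$ and a.e.\ $x\in U$
\begin{equation}\label{eq:cheeger}
f(y)-f(x)=\d_xf(\varphi(y)-\varphi(x))+o(\sfd(x,y)).
\end{equation}
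\end{theorem}
\begin{proof}
Since $\X$ has finite Hausdorff dimension, it is covered by the fragment-wise charts of \cite{BES}. After a countable subdivision, (a) is \cite[Theorem 1.2]{BES}. Fragments are biLipschitz there, but this makes no difference: by \cite{Kir}, almost all of $\{|\gamma'|>0\}$ splits into compact sets on which $\gamma$ is biLipschitz.

Property (b) is the density of directions, and is trivial for $n=0$. For $n\geq1$, the maps $f\mapsto\chi_A\d f(e_i)$ are Weaver derivations dual to the components of $\varphi$ \cite[Theorem 1.6]{BES}. Given such derivations, \cite[Theorem 3.60]{Sch} provides an Alberti representation of $\mm|_A$ in the $\varphi$-direction of any prescribed cone. In particular some fragment in $A$ has $(\varphi\circ\gamma)'$ non-zero and in that cone. We restrict it to a set where $|(\varphi\circ\gamma)'|$ is almost constant and rescale time.

Under a Poincar\'e inequality we take Cheeger's charts \cite{Che}. They satisfy \eqref{eq:cheeger}, hence (a), and (b) is \cite[Theorem 9.5]{Bate}; see also \cite[Theorem 5.3]{CKS}.
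\end{proof}

\begin{lemma}[Comparison]\label{le:comp}
Let $(U,\varphi)$ be a chart and $A\subset U$ Borel. Let $F:A\times\R^n\to\R$ be Borel in $x$ and continuous in $v$. If $F(\gamma_t,(\varphi\circ\gamma)'_t)\le0$ along fragments in $A$, then $F(x,\cdot)\le0$ for a.e.\ $x\in A$.
\end{lemma}
\begin{proof}
Otherwise $F>0$ on $A'\times B$ for a rational closed ball $B$ and a set $A'$ of positive measure. This contradicts (b).
\end{proof}

It follows that $\d f$ is a.e.\ unique, is linear in $f$, and obeys the chain rule for $C^1$ functions. It is also local, i.e.\ $\d f=\d g$ a.e.\ on $\{f=g\}$, and is therefore defined for Lusin-Lipschitz functions.

\begin{lemma}[Metric differential]\label{le:md}
Let $u$ be a Lusin-Lipschitz map from a Borel subset of $U$ to $\Y$. Let $(a_j)\subset\Y$ be a sequence whose closure contains the range of $u$, put $f_j:=\sfd_\Y(a_j,u(\cdot))$ and
\[
\md_xu(v):=\sup_j\big(-\d_xf_j(v)\big).
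\]
Then $|(u\circ\gamma)'|_t=\md_{\gamma_t}u((\varphi\circ\gamma)'_t)$ along fragments in any Borel set on which $u$ is Lipschitz. Up to null sets, $\md_xu$ is a seminorm, does not depend on $(a_j)$, and is local in $u$. For $1$-Lipschitz $f:\Y\to\R$ we have $|\d_x(f\circ u)(\cdot)|\le\md_xu$ a.e.
\end{lemma}
\begin{proof}
Extend the functions $f_j\circ\gamma$ affinely across the gaps of $T$. For $s<t$ in $T$,
\[
\sfd_\Y(u(\gamma_s),u(\gamma_t))=\sup_j\big(f_j(\gamma_s)-f_j(\gamma_t)\big)\le\int_s^t\sup_j\big(-(f_j\circ\gamma)'\big).
\]
Differentiating gives one inequality in the formula for the speed, and the other is obvious. The function $\md_xu$ is finite and sublinear. The remaining claims follow from the formula and Lemma \ref{le:comp}; symmetry comes from $|\d f_j(\cdot)|\le\md\,u$.
\end{proof}

We put $\|\cdot\|_x:=\md_x({\rm id}_\X)$ and $T_x\X:=(\R^n,\|\cdot\|_x)$. This is a normed space, since $|v|\le\Lip(\varphi)\|v\|_x$. If $\psi$ is another chart, Lemma \ref{le:comp} shows that a.e.\ on the overlap $\d_x\psi$ is invertible and intertwines the two metric differentials of any map. Hence $T_x\X$ is a.e.\ well defined up to linear isometry. Applying the same lemma on compact sets where a Haj\l asz gradient $G$ of $u$ is continuous, we get
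\begin{equation}\label{eq:mdG}
\md_xu\le2G(x)\|\cdot\|_x\qquad\text{for a.e.\ }x.
\end{equation}

By subdividing the charts, discarding null sets, and cutting off and rescaling $\varphi$, we shall always assume that $U$ is compact, that $\varphi$ is $1$-Lipschitz with bounded support, and that for some $M\ge1$
\begin{equation}\label{eq:M}
|v|\le\|v\|_x\le M|v|\ \text{ for all }x\in U,\qquad|\gamma'|\le M|(\varphi\circ\gamma)'|\ \text{ a.e., for \emph{every} fragment in }U.
\end{equation}
We denote by $\B_x\subset I^n$ the open unit ball of $T_x\X$ and by $\lambda_x$ the normalized Lebesgue measure on it. Finally
\[
\varphi_{x,r}(y):=\frac{\varphi(y)-\varphi(x)}r,\qquad\nu_{x,r}:=\frac{(\varphi_{x,r})_*(\mm|_{B_r(x)})}{\mm(B_r(x))}.
\]

\subsection{Weak convergence}

Weak convergence can be tested along fragments. This also recovers the known weak continuity of the differential.

\begin{lemma}\label{le:weak}
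Let $(D_k)$ be uniformly bounded Borel functions on $U$, $v\in\R^n$, $C>0$ and $N$ a null set. Assume that for every $\eps\in(0,1)$ and every fragment $\gamma:T\to U\setminus N$ with $|(\varphi\circ\gamma)'-v|<\eps$ a.e.\ we have
\[
\lims_k\Big|\int_TD_k(\gamma_t)\,\d t\Big|\le C\eps\mathcal L^1(T).
\]
Then $D_k\weakto0$ weakly$^*$ in $L^\infty(U)$. In particular $\d f_k(v)\weakto0$ if the functions $f_k$ are equi-Lipschitz and tend to $0$ uniformly.
\end{lemma}
\begin{proof}
Let $D$ be the weak limit of a subsequence. By Mazur's lemma, suitable convex combinations of its tails converge to $D$ outside a null set $N'$. If $\mm(\{D>C\eps\})>0$, there is a fragment as in the statement with values in $\{D>C\eps\}\setminus(N\cup N')$. Dominated convergence gives $\int_TD\circ\gamma\le C\eps\mathcal L^1(T)$, which is absurd. The same applies to $-D$, so $D=0$. For the last claim, note that $\int_T(f_k\circ\gamma)'\to0$.
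\end{proof}

\begin{lemma}[Lipschitz truncation]\label{le:trunc}
Let $w_k\to0$ in $L^p(\X)$, with Haj\l asz gradients $G_k$ bounded in $L^p$. For every $\Lambda\ge1$ there are $2\Lambda$-Lipschitz functions $f_k$ tending to $0$ uniformly, and sets $Z_k$ outside which $f_k=w_k$, such that $\lims_k\mm(Z_k)\le C\Lambda^{-p}$. Moreover $\d w_k\weakto0$ in $L^p(U)$.
\end{lemma}
\begin{proof}
Let $Z_k$ be the union of $\{G_k>\Lambda\}$, $\{|w_k|>\|w_k\|_p^{1/2}\}$ and the exceptional null set. For large $k$, $w_k$ is $2\Lambda$-Lipschitz off $Z_k$. Extend it and truncate at height $\|w_k\|_p^{1/2}$ to obtain $f_k$. By \eqref{eq:mdG} the sequence $\d w_k$ is bounded in $L^p(U)$, and
\[
\int_U|\d w_k-\d f_k|\,\d\mm\le C\int_{Z_k}(G_k+\Lambda)\,\d\mm\le C\Lambda^{1-p}+o(1).
\]
Apply Lemma \ref{le:weak} and let $\Lambda\to\infty$.
\end{proof}

\section{Spaces which are flat in measure}

\subsection{Blow-up of the distance}

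\begin{definition}
$\X$ is \emph{flat at $x$ along} $r_k\downarrow0$ if $(\X,\sfd/r_k,x)\to(T_x\X,0)$ in the pointed Gromov-Hausdorff sense. It is \emph{flat in measure} if every sequence $r_k\downarrow0$ has a subsequence along which $\X$ is flat at a.e.\ point.

A Borel set is \emph{rectifiable} if almost all of it is covered by countably many Borel sets $A_i$ admitting biLipschitz embeddings $\psi_i:A_i\to\R^{n_i}$ with $(\psi_i)_*(\mm|_{A_i})\ll\mathcal L^{n_i}$.
\end{definition}

Fix a chart $(U,\varphi)$. The next lemma says that near a typical point one can move in every direction.

\begin{lemma}\label{le:blow}
Let $u:\X\to\Y$ be Lipschitz and let $h_j:\X\to\R$, $j\in\N$, be $1$-Lipschitz. The following holds for a.e.\ $x\in U$. If $r_k\downarrow0$, $\sfd(y_k,x)=O(r_k)$ and $(v_k)\subset\R^n$ is bounded, then there are points $z_k$ such that, for each $j$,
\begin{align*}
\varphi(z_k)-\varphi(y_k)&=r_kv_k+o(r_k),& h_j(z_k)-h_j(y_k)&=r_k\d_xh_j(v_k)+o(r_k),\\
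\sfd(z_k,y_k)&=r_k\|v_k\|_x+o(r_k),&\sfd_\Y(u(z_k),u(y_k))&=r_k\md_xu(v_k)+o(r_k).
\end{align*}
\end{lemma}
\begin{proof}
Let $\theta_r(x,v)$ be the infimum over $z\in\X$ of
\[
|\varphi_{x,r}(z)-v|+\sum_j2^{-j}\Big|\frac{h_j(z)-h_j(x)}r-\d_xh_j(v)\Big|+\Big|\frac{\sfd(x,z)}r-\|v\|_x\Big|+\Big|\frac{\sfd_\Y(u(x),u(z))}r-\md_xu(v)\Big|.
\]
Off a null set, this function is Borel in $x$, continuous in $r$ and uniformly Lipschitz in $v$. Along fragments we have $\theta_r(\gamma_t,(\varphi\circ\gamma)'_t)\to0$: take $z=\gamma_s$ with $s\in T$ and $s=t+r+o(r)$. By Lemma \ref{le:comp}, $\theta_r(x,\cdot)\to0$ locally uniformly for a.e.\ $x$. By the theorems of Egorov and Lusin, a.e.\ $x$ is a density point of a compact set $K$ on which this convergence is uniform and on which $\d h_j$, $\|\cdot\|$ and $\md\,u$ are continuous. By \eqref{eq:por} we may assume $y_k\in K$. We then let $z_k$ almost realize $\theta_{r_k}(y_k,v_k)$.
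\end{proof}

We measure the distortion of the chart by
\[
\alpha_r(x):=\frac1r\sup_{y,z\in B_r(x)}\big|\sfd(y,z)-\|\varphi(y)-\varphi(z)\|_x\big|.
\]

\begin{proposition}\label{prop:flat}
For a.e.\ $x\in U$ and every $r_k\downarrow0$ the following are equivalent:
\begin{itemize}
\item[a)] $\X$ is flat at $x$ along $(r_k)$,
\item[b)] if $y_k,y_k'$ are at distance $O(r_k)$ from $x$ and $\varphi(y_k)-\varphi(y_k')=o(r_k)$, then $\sfd(y_k,y_k')=o(r_k)$,
\item[c)] $\alpha_{Rr_k}(x)\to0$ for every $R>0$.
\end{itemize}
\end{proposition}
\begin{proof}
We use Lemma \ref{le:blow} with $h_j:=\sfd(a_j,\cdot)$, where $(a_j)$ is dense in $\X$.

$(b)\Rightarrow(c)$. Given $y_k,y_k'\in B_{Rr_k}(x)$, take $v_k:=(\varphi(y_k')-\varphi(y_k))/r_k$. By (b) the resulting points satisfy $\sfd(z_k,y_k')=o(r_k)$. Hence $\sfd(y_k,y_k')=r_k\|v_k\|_x+o(r_k)$.

$(c)\Rightarrow(a)$. The maps $\varphi_{x,r_k}$ have vanishing distortion on rescaled balls. They are almost onto the corresponding balls of $T_x\X$ by Lemma \ref{le:blow} with $y_k=x$.

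$(a)\Rightarrow(b)$. Let $z_k(v)$ be the points obtained for the base point $x$ and $v_k=v$. Then
\begin{equation}\label{eq:exp}
\limi_k\frac{\sfd(z_k(v),z_k(w))}{r_k}\ge\sup_j|\d_xh_j(v-w)|=\|v-w\|_x.
\end{equation}
Suppose that, along a subsequence, $y_k,y_k'\in B_{Rr_k}(x)$ satisfy $\varphi(y_k)-\varphi(y_k')=o(r_k)$ and $\sfd(y_k,y_k')\ge\delta r_k$. Let $D:=R\overline{\B}_x$, let $V\subset D$ be countable and dense, and let $\iota_k:B_{2Rr_k}(x)\to T_x\X$ be pointed Gromov-Hausdorff approximations. We may assume that $\iota_k(y_k)$ and $\iota_k(y_k')$ converge to points of $D$, and that $\iota_k(z_k(v))\to e(v)\in D$ for $v\in V$. By \eqref{eq:exp} the map $e$ does not decrease distances. Choosing cluster points, we extend it to a map $D\to D$ with the same property. Since $D$ is compact, $e$ is a surjective isometry \cite[Section 1.6]{BBI}.

Thus for any $\eps>0$ there are $v,w\in V$ such that eventually $\sfd(y_k,z_k(v))<\eps r_k$ and $\sfd(y_k',z_k(w))<\eps r_k$. Applying $\varphi$ gives $|v-w|\le2\eps$. Therefore $\delta\le2\eps+\|e(v)-e(w)\|_x\le2(1+M)\eps$, which is false for small $\eps$.
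\end{proof}

\subsection{Blow-up of the measure}

Flatness involves only the distance, but it determines the blow-ups of $\mm$ as well. Call a sequence $r_k\downarrow0$ \emph{regular} if, for each chart of the atlas and a.e.\ $x\in U$, the space is flat at $x$ along $(r_k)$ and
\begin{equation}\label{eq:reg}
\nu_{x,r_k}\weakto\lambda_x,\qquad\sup_{y\in B_{r_k}(x)}\Big|\frac{\mm(B_{r_k}(y))}{\mm(B_{r_k}(x))}-1\Big|\to0.
\end{equation}

\begin{proposition}\label{prop:reg}
If $\X$ is flat in measure, every sequence $r_k\downarrow0$ has a regular subsequence.
\end{proposition}
\begin{proof}
We may work in one chart and assume that $\X$ is flat at a.e.\ point along $(r_k)$. Put
\[
\mu_{x,k}:=\frac{(\varphi_{x,r_k})_*(\mm|_{B_{4r_k}(x)})}{\mm(B_{r_k}(x))}.
\]
These measures have bounded mass. Fix $g\in C_c^\infty(\R^n)$, an index $i$ and $\eta>0$, and let
\[
S_k:=\Big\{x\in U:\ \supp(g)\subset3\B_x,\quad\alpha_{4r_k}(x)<\tfrac18,\quad\int\partial_ig\,\d\mu_{x,k}>\eta\Big\}.
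\]
We claim that $\mm(S_k)\to0$. Let $(x_j)$ be a maximal $8r_k$-separated subset of $S_k$. Define $f_k:=r_k\,g\circ\varphi_{x_j,r_k}$ on each of the disjoint balls $B_{4r_k}(x_j)$, and $f_k:=0$ elsewhere. By the bound on $\alpha_{4r_k}$, the function $f_k$ vanishes outside the balls $B_{7r_k/2}(x_j)$. So the $f_k$ are equi-Lipschitz and tend to $0$ uniformly. By doubling,
\[
\int_U\d f_k(e_i)\,\d\mm\ge\eta\sum_j\mm(B_{r_k}(x_j))-\|\partial_ig\|_\infty\,\mm(U^{4r_k}\setminus U)\ge c\,\eta\,\mm(S_k)-o(1).
\]
The left hand side tends to $0$ by Lemma \ref{le:weak}, and the claim follows.

Apply the claim to $\pm g$, with $g$ in a countable family that contains a $C^1$-dense subset of $C_c^\infty(O)$ for each open $O\subset\R^n$. A diagonal argument gives a subsequence such that, for a.e.\ $x$, every weak limit point of $\mu_{x,k}$ has zero distributional gradient in $3\B_x$. It is thus a multiple of $\mathcal L^n$ there. By Proposition \ref{prop:flat}(c), for every $\eps>0$, all large $k$ and all $y\in B_{r_k}(x)$,
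\[
\mu_{x,k}\big(\varphi_{x,r_k}(y)+(1-\eps)\B_x\big)\le\frac{\mm(B_{r_k}(y))}{\mm(B_{r_k}(x))}\le\mu_{x,k}\big(\varphi_{x,r_k}(y)+(1+\eps)\B_x\big).
\]
The choice $y=x$ shows that the multiple is $1/\mathcal L^n(\B_x)$. The second part of \eqref{eq:reg} follows. So does the first, because $\nu_{x,r_k}$ lies between the restrictions of $\mu_{x,k}$ to $(1-\eps)\B_x$ and $(1+\eps)\B_x$.
\end{proof}

The next statement is in line with \cite{Kir,CDJPS}.

\begin{proposition}\label{prop:rect}
$\X$ is rectifiable if and only if at a.e.\ point it is flat along all sequences. In this case the atlas can be chosen so that $\nu_{x,r}\weakto\lambda_x$ as $r\downarrow0$ for a.e.\ $x$.
\end{proposition}
\begin{proof}
The pairs $(A_i,\psi_i)$ in the definition of rectifiability, with $\psi_i$ extended to $\X$, are charts by the theorems of Rademacher and Fubini. So we may assume that $\varphi|_U$ is biLipschitz and $\varphi_*(\mm|_U)=\varrho\mathcal L^n$. By \eqref{eq:por}, condition (b) of Proposition \ref{prop:flat} holds for all sequences at each density point of $U$. Hence $\alpha_r(x)\to0$ a.e., and $\varphi(U\cap B_r(x))$ lies between the sets $\varphi(U)\cap(\varphi(x)+(1\pm o(1))r\B_x)$. If in addition $\varphi(x)$ is a Lebesgue point of $\varrho$ with $\varrho(\varphi(x))>0$, this gives $\nu_{x,r}\weakto\lambda_x$.

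Conversely, let $\alpha_r\to0$ a.e.\ on $U$. By Egorov's theorem, almost all of $U$ is covered by countably many sets on which $\varphi$ is biLipschitz. Let $g:\R^n\to\R$ be $1$-Lipschitz. Lemma \ref{le:blow} with $h_j=g\circ\varphi$ and $y_k=x$ shows that $g$ is differentiable at $\varphi(x)$ for a.e.\ $x\in U$. A Radon measure on $\R^n$ with respect to which all Lipschitz functions are a.e.\ differentiable is absolutely continuous \cite[Theorem 1.14]{DPR}. Thus $\varphi_*(\mm|_U)\ll\mathcal L^n$.
\end{proof}

\section{The Korevaar-Schoen energy}

\subsection{The energy density}

For $u\in\hs^{1,p}(\X,\Y)$ we define, independently of the atlas,
\[
{\rm e}_p[u](x):=\Big(\fint_{\B_x}\md_xu(v)^p\,\d v\Big)^{1/p}.
\]
Our two main results do not require a Poincar\'e inequality.

\begin{theorem}[Existence of the energy]\label{thm:main}
Let $(\X,\sfd,\mm)$ be uniformly locally doubling and $p\in(1,\infty)$. The following are equivalent:
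\begin{itemize}
\item[i)] $\X$ is flat in measure,
\item[ii)] for every $\Y$ and $u\in\hs^{1,p}(\X,\Y)$ we have $\kse_{p,r}[u]\to{\rm e}_p[u]$ in $L^p(\X)$ as $r\downarrow0$,
\item[iii)] $\lim_{r\downarrow0}\E_{p,r}(u)$ exists for every Lipschitz map $u:\X\to c_0$ with bounded support.
\end{itemize}
\end{theorem}

\begin{theorem}[Pointwise convergence]\label{thm:ae}
Under the same assumptions, the following are equivalent:
\begin{itemize}
\item[i)] $\X$ is rectifiable,
\item[ii)] for every $\Y$ and $u\in\hs^{1,p}(\X,\Y)$ we have $\kse_{p,r}[u]\to{\rm e}_p[u]$ a.e.\ and in $L^p(\X)$ as $r\downarrow0$,
\item[iii)] $\lim_{r\downarrow0}\kse_{p,r}[u]$ exists a.e.\ for every Lipschitz map $u:\X\to c_0$ with bounded support.
\end{itemize}
\end{theorem}

In both theorems $(ii)\Rightarrow(iii)$ is trivial. The implications $(i)\Rightarrow(ii)$ rest on the following lemma.

\begin{lemma}\label{le:diff}
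Let $u\in\hs^{1,p}(\X,\Y)$. For a.e.\ $x\in U$ and every sequence $(r_k)$ along which $\X$ is flat at $x$,
\[
\fint_{B_{r_k}(x)}\Big|\frac{\sfd_\Y(u(x),u(y))}{r_k}-\md_xu(\varphi_{x,r_k}(y))\Big|^p\d\mm(y)\to0.
\]
If $\Y=\R$, the same holds with $u(y)-u(x)$ and $\d_xu$ in place of $\sfd_\Y(u(x),u(y))$ and $\md_xu$.
\end{lemma}
\begin{proof}
Let $K\subset U$ be a compact set on which $u$ is Lipschitz. Embed $\Y$ in $\ell^\infty(\Y)$ and extend $u|_K$ to a Lipschitz map on $\X$, which has the same metric differential a.e.\ on $K$. Given $y_k\in K\cap B_{r_k}(x)$, apply Lemma \ref{le:blow} to the extension, with base point $x$ and $v_k=\varphi_{x,r_k}(y_k)$. By Proposition \ref{prop:flat}(b), $\sfd(z_k,y_k)=o(r_k)$. Hence the integrand tends to $0$ uniformly on $K\cap B_{r_k}(x)$, for a.e.\ $x\in K$. Off $K$ it is at most $C(x)(1+G^p)$, and \eqref{eq:off} applies. In the real valued case we use a multiple of a real valued extension as one of the $h_j$.
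\end{proof}

\begin{proof}[Proof of $(i)\Rightarrow(ii)$ in Theorems \ref{thm:main} and \ref{thm:ae}]
Along a regular sequence, Lemma \ref{le:diff} and \eqref{eq:reg} give for a.e.\ $x$
\[
\kse_{p,r_k}[u](x)=\|\md_xu\|_{L^p(\nu_{x,r_k})}+o(1)\to{\rm e}_p[u](x).
\]
By \eqref{eq:dom} the convergence also holds in $L^p$. If $\X$ is flat in measure, Proposition \ref{prop:reg} then gives $L^p$ convergence as $r\downarrow0$. If $\X$ is rectifiable, Proposition \ref{prop:rect} shows that the displayed formula holds for all sequences outside a single null set.
\end{proof}

\subsection{Necessity of flatness}

Lipschitz functions on $\X$ need not satisfy \eqref{eq:cheeger}. We therefore build our bump functions from a modified distance, which at very small scales is controlled by $\varphi$. Constructions of this kind appear in the approximation results of \cite{Bate,Sch,BES}.

\begin{lemma}\label{le:chain}
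Let $\eps,\eta\in(0,1)$. For all sufficiently small $s>0$ there is a pseudodistance $\rho\le\sfd$ on $\X$ such that, for $x\in U$ and $y\in\X$,
\[
\rho(x,y)\ge\min\Big\{\frac{\sfd(x,y)}M,1\Big\}-\eta,\qquad\rho(x,y)\le\max\{|\varphi(x)-\varphi(y)|,\eps\sfd(x,y)\}\ \text{ if }\sfd(x,y)\le s.
\]
\end{lemma}
\begin{proof}
Call a pair $(x,y)$ short if $\sfd(x,y)\le s$ and one of the two points is in $U$. Give short pairs the cost $\max\{|\varphi(x)-\varphi(y)|,\eps\sfd(x,y)\}$, and all other pairs the cost $\sfd(x,y)$. Let $\rho_s(a,b)$ be the infimum of the total costs of finite chains from $a$ to $b$. Then $\eps\sfd\le\rho_s\le\sfd$, the upper bound in the statement holds, and $\rho_s$ increases as $s\downarrow0$. The lower bound is clear if $\sfd(x,y)\ge1/\eps$. By Dini's theorem it remains to show that $L:=\lim_s\rho_s(a,b)\ge\sfd(a,b)/M$ for all $a,b$.

Embed $\X$ in $\ell^\infty$ and extend $\varphi$ to a $1$-Lipschitz map on $\ell^\infty$. For $s=1/k$ choose chains whose costs tend to $L$. Run through each step along a segment, in a time equal to its cost. The resulting curves $\gamma^k$ are $\eps^{-1}$-Lipschitz and lie in the closed convex hull of a compact set. So a subsequence converges uniformly to a curve $\gamma:[0,L]\to\ell^\infty$ from $a$ to $b$.

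Short steps lie within $1/k$ of $U$, and the other steps have unit speed. Hence $|\gamma'|\le1$ a.e.\ outside $T:=\gamma^{-1}(U)$. Across a whole short step, $\varphi$ varies by at most the cost, so $|\varphi(\gamma^k_t)-\varphi(\gamma^k_{t'})|\le|t-t'|+2/k$. Thus $\varphi\circ\gamma$ is $1$-Lipschitz, and \eqref{eq:M} gives $|\gamma'|\le M$ a.e.\ on $T$. Therefore $\sfd(a,b)\le ML$.
\end{proof}

\begin{proof}[Proof of $(iii)\Rightarrow(i)$ in Theorems \ref{thm:main} and \ref{thm:ae}]
Fix a chart and define $b_r:\X\to[0,1]$ by
\[
b_r(x):=\frac1r\fint_{B_r(x)}\Big(\frac{\sfd(x,y)}M-|\varphi(x)-\varphi(y)|\Big)^+\d\mm(y).
\]

\noindent\emph{Step 1: two test maps.} Fix $\eps\in(0,1)$. Choose $t_0\in(0,\frac12)$ with $\mm(U^{3t_0}\setminus U)<\eps$, and put $t_1:=t_0/2$. Given $t_k>t_{k+1}$, apply Lemma \ref{le:chain} with $\eta_k:=\eps t_{k+1}/M$ to obtain $s_k<t_{k+1}$ and $\rho_k$, and put $t_{k+2}:=\eps s_k$. Both $(t_k)$ and $(s_k)$ decrease to $0$. Let $Z_k$ be a finite $\eta_k$-net in $U$ and set
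\[
g_k(y):=\Big(\big(t_k/M-\rho_k(z,y)\big)^+\Big)_{z\in Z_k}\in\R^{Z_k}.
\]
This map is $1$-Lipschitz, vanishes outside $U^{2t_k}$, and its components take values in $[0,t_k]$. Let $x\in U$ and $y\in B_r(x)$. Then
\begin{align}
|g_k(x)-g_k(y)|&\ge\sfd(x,y)/M-3\eps r&&\text{if }t_{k+1}\le r\le t_k,\label{eq:active}\\
|g_k(x)-g_k(y)|&\le\max\{|\varphi(x)-\varphi(y)|,\eps r\}&&\text{if }r\le s_k\text{ or }t_k\le\eps r.\label{eq:quiet}
\end{align}
To see \eqref{eq:active}, take $z\in Z_k$ with $\sfd(z,x)\le\eta_k$. The $z$-component of $g_k$ is at least $t_k/M-\eta_k$ at $x$, and at most $(t_k-\sfd(x,y))/M+2\eta_k$ at $y$. The bound \eqref{eq:quiet} follows from $|g_k(x)-g_k(y)|\le\min\{\rho_k(x,y),t_k\}$.

The maps
\[
u^0:=(\varphi,g_0,g_2,g_4,\ldots),\qquad u^1:=(\varphi,g_1,g_3,g_5,\ldots)
\]
take values in $c_0$, are $1$-Lipschitz and have bounded support. Put $F^i_r:=\kse^p_{p,r}[u^i]-\kse_{p,r}^p[\varphi]$. For $r\le t_0$ this function takes values in $[0,1]$ and vanishes outside $U^{3t_0}$. If $k$ has the parity of $i$, then \eqref{eq:quiet} applies with $r=s_k$ to every block $g_j$ of $u^i$. Hence
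\begin{equation}\label{eq:Fup}
F^i_{s_k}\le\eps^p\quad\text{on }U.
\end{equation}
On the other hand, every $r\le t_0$ lies in some interval $[t_{k+1},t_k]$. Using \eqref{eq:active}, the inequality $a^p-b^p\ge(a-b)^p$ for $a\ge b\ge0$, and Jensen's inequality, we get
\begin{equation}\label{eq:Flow}
F_r^0+F_r^1\ge\big((b_r-3\eps)^+\big)^p\quad\text{on }U,\qquad\text{for all }r\le t_0.
\end{equation}

\noindent\emph{Step 2: $b_r$ tends to zero.} Under (iii) of Theorem \ref{thm:main}, applied to $u^0,u^1$ and $\varphi$, the integrals $\int F_r^i\,\d\mm$ converge. By \eqref{eq:Fup} their limits are at most $\eps^p\mm(U)+\eps$. Since $b_r$ does not depend on $\eps$, \eqref{eq:Flow} shows that $b_r\to0$ in $L^p(U)$. Consequently
\[
\int_UA_rb_r\,\d\mm\le C\int_{U^r}b_r\,\d\mm\to0.
\]
Under (iii) of Theorem \ref{thm:ae}, the functions $F_r^i$ converge a.e., and the same two bounds give $\lims_rb_r\le5\eps$ a.e.\ on $U$. So $b_r\to0$ a.e.\ on $U$. By Egorov's theorem and the density theorem, $A_rb_r\to0$ a.e.\ on $U$.

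\smallskip
\noindent\emph{Step 3: flatness.} We claim that Proposition \ref{prop:flat}(b) holds at $x$ if $A_{Rr_k}b_{Rr_k}(x)\to0$ for all integers $R\geq1$. If not, along a subsequence there are $y_k,y_k'\in B_{Rr_k}(x)$ with $\varphi(y_k)-\varphi(y_k')=o(r_k)$ and $\sfd(y_k,y_k')\ge\delta r_k$, where $\delta\in(0,1)$. Let $c:=\delta/(16M)$. For large $k$, all $y\in B_{cr_k}(y_k)$ and all $y'\in B_{cr_k}(y_k')$ we have
\[
\sfd(y,y')/M-|\varphi(y)-\varphi(y')|\ge\delta r_k/(2M).
\]
By doubling, $A_{3Rr_k}b_{3Rr_k}(x)$ stays away from $0$. This proves the claim.

In the first case of Step 2, every sequence has a subsequence for which the hypothesis of the claim holds a.e.\ in all charts. So $\X$ is flat in measure. In the second case it holds at a.e.\ point for all sequences, and $\X$ is rectifiable by Proposition \ref{prop:rect}.
\end{proof}

\subsection{$\Gamma$-convergence and lower semicontinuity}

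In this subsection $\X$ is flat in measure and supports a $p$-Poincar\'e inequality. Given a regular sequence $(r_k)$ and a chart, define measures on $U\times\X$ and on $U\times I^n$ by
\[
\d P_k(x,y):=\frac{\chi_{B_{r_k}(x)}(y)}{\mm(B_{r_k}(x))}\,\d\mm(y)\,\d\mm(x),\qquad\d\sigma(x,v):=\d\lambda_x(v)\,\d\mm(x).
\]
Both marginals of $P_k$ are at most $C\mm$. We write $\Delta_kw(x,y):=(w(y)-w(x))/r_k$, and for $\psi\in C(U\times I^n)$ we write $\psi_k(x,y):=\psi(x,\varphi_{x,r_k}(y))$.

\begin{lemma}\label{le:two}
Let $w\in\hs^{1,p}(\X)$ and let $w_k\to w$ in $L^p(\X)$ with $\sup_k\E_{p,r_k}(w_k)<\infty$. Then for every $\psi\in C(U\times I^n)$
\[
\int\psi_k\,\Delta_kw_k\,\d P_k\to\int\psi(x,v)\,\d_xw(v)\,\d\sigma(x,v).
\]
\end{lemma}
\begin{proof}
For $w_k=w$ this follows from Lemma \ref{le:diff}, \eqref{eq:reg} and \eqref{eq:dom}. So we may assume $w=0$.

\smallskip
\noindent\emph{Step 1: the $w_k$ are $L$-Lipschitz and tend to $0$ uniformly.} On $U\times\R^n$ define
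\[
D_k(x,v):=\inf_{y\in B_{2Mr_k}(x)}\big\{\Delta_kw_k(x,y)+L\|v-\varphi_{x,r_k}(y)\|_x\big\}.
\]
These functions are $LM$-Lipschitz in $v$ and uniformly bounded on $U\times I^n$. Moreover
\begin{equation}\label{eq:Dk}
|D_k(x,\varphi_{x,r_k}(y))-\Delta_kw_k(x,y)|\le2ML\,\alpha_{2Mr_k}(x)\qquad\text{for }y\in B_{2Mr_k}(x).
\end{equation}
Fix $v\in I^n$. Let $\gamma$ be a fragment in the set where $\alpha_{2Mr_k}\to0$, with $|(\varphi\circ\gamma)'-v|<\eps<1$. Its speed is less than $2M$. Extend $w_k\circ\gamma$ to equi-Lipschitz functions $W_k$ on $\R$ tending to $0$ uniformly. Using \eqref{eq:Dk} with $x=\gamma_t$ and $y=\gamma_s$, where $s=t+r_k+o(r_k)$, we find
\[
\lims_k\Big|D_k(\gamma_t,v)-\frac{W_k(t+r_k)-W_k(t)}{r_k}\Big|\le LM\eps\qquad\text{for a.e.\ }t\in T.
\]
The difference quotients of $W_k$ are bounded and tend to $0$ as distributions, so their integrals over $T$ tend to $0$. By Lemma \ref{le:weak}, $D_k(\cdot,v)\weakto0$. Now \eqref{eq:Dk}, \eqref{eq:reg} and equicontinuity in $v$ give
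\[
\int\psi_k\Delta_kw_k\,\d P_k=\int\psi D_k\,\d\sigma+o(1).
\]
This tends to $0$ by Fubini's theorem, since $\sigma$ has bounded density with respect to $\mm\times\mathcal L^n$.

\smallskip
\noindent\emph{Step 2: the $w_k$ have Haj\l asz gradients $G_k$ bounded in $L^p$.} With $f_k,Z_k$ as in Lemma \ref{le:trunc},
\[
|\Delta_k(w_k-f_k)|(x,y)\le\big(\chi_{Z_k}(x)+\chi_{Z_k}(y)\big)\big(G_k(x)+G_k(y)+2\Lambda\big).
\]
By H\"older's inequality the $P_k$-integral of the right hand side is at most $C\Lambda^{1-p}+o(1)$. Apply Step 1 to $f_k$ and let $\Lambda\to\infty$.

\smallskip
\noindent\emph{Step 3: the general case.} By Proposition \ref{prop:GT}, Step 2 applies to the regularizations $w_k^{r_k}$, and $h_k:=(w_k-w_k^{r_k})/r_k$ is bounded in $L^p$. The remaining term is
\[
\int\psi_k(x,y)\big(h_k(y)-h_k(x)\big)\,\d P_k=\int h_k(\Theta_k-\Theta_k')\,\d\mm,
\]
where
\[
\Theta_k(y):=\int_{U\cap B_{r_k}(y)}\frac{\psi(x,-\varphi_{y,r_k}(x))}{\mm(B_{r_k}(x))}\,\d\mm(x),\qquad\Theta_k'(y):=\chi_U(y)\int\psi(y,\cdot)\,\d\nu_{y,r_k}.
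\]
These functions are uniformly bounded and vanish outside $U^{r_k}$. By \eqref{eq:reg} and the symmetry of $\lambda_y$, both converge a.e.\ to $\chi_U(y)\int\psi(y,\cdot)\,\d\lambda_y$. Hence $\Theta_k-\Theta_k'\to0$ in $L^{p/(p-1)}$.
\end{proof}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Let $\X$ be flat in measure and support a $p$-Poincar\'e inequality, and let $\Y$ be complete. Then the limit \eqref{eq:lim} exists for every $u\in L^p(\X,\Y)$. It equals $\int{\rm e}_p^p[u]\,\d\mm$ on $\ks^{1,p}(\X,\Y)$ and $+\infty$ elsewhere. Moreover
\begin{equation}\label{eq:gamma}
\E_p(u)\le\limi_k\E_{p,r_k}(u_k)\qquad\text{whenever }r_k\downarrow0\text{ and }u_k\to u\text{ in }L^p(\X,\Y).
\end{equation}
Thus $\E_{p,r}$ $\Gamma$-converges to $\E_p$, and $\E_p$ is lower semicontinuous.
\end{theorem}
\begin{proof}
The first part follows from Theorem \ref{thm:main} and Proposition \ref{prop:GT}(iii). For \eqref{eq:gamma} we may assume that the right hand side is a finite limit, that $(r_k)$ is regular, and that $\kse_{p,r_k}[u_k]$ has a weak limit $H_0$ in $L^p$. Let $f:\Y\to\R$ be $1$-Lipschitz with $f(\bar y)=0$. The regularizations $(f\circ u_k)^{r_k}$ converge to $f\circ u$, whence $|D(f\circ u)|\le CH_0$. So $u\in W^{1,p}=\hs^{1,p}$.

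Fix a chart and let $\ell_k(\psi):=r_k^{-1}\int\psi_k(x,y)\,\sfd_\Y(u_k(x),u_k(y))\,\d P_k$. With $p':=p/(p-1)$, H\"older's inequality and \eqref{eq:reg} give
\[
|\ell_k(\psi)|\le\|\kse_{p,r_k}[u_k]\|_{L^p(U)}\big(\|\psi\|_{L^{p'}(\sigma)}+o(1)\big).
\]
Hence, along a subsequence, $\ell_k(\psi)\to\int\psi H\,\d\sigma$ for all $\psi$, where $H\geq0$ and
\[
\int H^p\,\d\sigma\le\limi_k\int_U\kse_{p,r_k}^p[u_k]\,\d\mm.
\]
For $\psi\ge0$ and $f$ as above, $\ell_k(\psi)\ge\int\psi_k\Delta_k(f\circ u_k)\,\d P_k$. By Lemma \ref{le:two}, $H(x,v)\ge\d_x(f\circ u)(v)$ $\sigma$-a.e. Taking $f=\sfd_\Y(a_j,\bar y)-\sfd_\Y(a_j,\cdot)$ gives $H(x,v)\ge\md_xu(v)$. Summing over the charts proves \eqref{eq:gamma}. Constant sequences are recovery sequences, and $\Gamma$-limits are lower semicontinuous.
\end{proof}

\section{$\CAT(0)$ targets without flatness}

In this section $\X$ supports a $p$-Poincar\'e inequality and need not be flat in measure. We use an atlas satisfying \eqref{eq:cheeger}. By the Lusin-Lipschitz property, \eqref{eq:off} and locality, every $w\in W^{1,p}(\X)$ satisfies, for a.e.\ $x\in U$,
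\begin{equation}\label{eq:sobdiff}
\lim_{r\downarrow0}\fint_{B_r(x)}\Big|\frac{w-w(x)}r-\d_xw\circ\varphi_{x,r}\Big|^p\d\mm=0,\qquad|Dw|(x)\le\sup_{|v|\le1}|\d_xw(v)|.
\end{equation}
A $\CAT(0)$ space is a complete geodesic space in which every geodesic $(y_\tau)_{\tau\in[0,1]}$ and every point $b$ satisfy
\begin{equation}\label{eq:cat}
\sfd_\Y^2(b,y_\tau)\le(1-\tau)\sfd_\Y^2(b,y_0)+\tau\sfd_\Y^2(b,y_1)-\tau(1-\tau)\sfd_\Y^2(y_0,y_1).
\end{equation}
To allow for cut-offs we work in the following setting, which includes the case $\Omega=\X$, $\Z=\Y$:
\begin{equation}\label{eq:set}
\Omega\subset\X\text{ is open},\quad\Y\subset\Z\text{ is }\CAT(0),\quad\Z\text{ is complete},\quad u\in\ks^{1,p}(\X,\Z),\quad u(\Omega)\subset\Y.
\end{equation}

\subsection{Metric differentiability}

Let $D\subset\Y$ be a countable set whose closure contains $u(\Omega)$. Put $f_a:=\sfd_\Z(a,u(\cdot))$ and $N_y:=\md_yu$.

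\begin{lemma}\label{le:evi}
For a.e.\ $y\in U\cap\Omega$, all $a,c\in D$ and all $v\in\R^n$,
\[
f_c(y)\,\d_yf_c(v)\le N_y(v)\big(\sfd_\Y(c,a)-f_a(y)\big)+f_c(y)\sqrt{2N_y(v)\big(N_y(v)+\d_yf_a(v)\big)}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{le:comp} it suffices to argue along a fragment $\gamma$ in a set where $u$ is Lipschitz. Let $\zeta:=u\circ\gamma$. Take a density point $t$ of $T$ at which $s:=|\zeta'|_t$, $\beta:=(f_a\circ\gamma)'_t$ and $(f_c\circ\gamma)'_t$ exist. If $s=0$, both sides vanish. If $s>0$, the existence of $\beta$ forces $L:=\sfd_\Y(a,\zeta_t)>0$.

For small $h>0$ with $t+h\in T$, let $q_h$ be the point at distance $sh$ from $\zeta_t$ on the geodesic from $\zeta_t$ to $a$. Apply \eqref{eq:cat} with $\tau=sh/L$. The choice $b=\zeta_{t+h}$ gives
\[
\sfd_\Y^2(\zeta_{t+h},q_h)\le2s(s+\beta)h^2+o(h^2).
\]
The choice $b=c$, together with $(\sfd_\Y(c,a)-L)^2\le\sfd^2_\Y(c,\zeta_t)$, gives
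\[
\sfd_\Y^2(c,q_h)-\sfd_\Y^2(c,\zeta_t)\le\tau\big(\sfd^2_\Y(c,a)-\sfd^2_\Y(c,\zeta_t)-L^2\big)+s^2h^2\le2sh\big(\sfd_\Y(c,a)-L\big)+s^2h^2.
\]
Finally, $\sfd_\Y^2(c,\zeta_{t+h})-\sfd_\Y^2(c,q_h)\le(2\sfd_\Y(c,\zeta_t)+O(h))\,\sfd_\Y(\zeta_{t+h},q_h)$. Add the last two inequalities, divide by $2h$ and let $h\downarrow0$.
\end{proof}

\begin{theorem}\label{thm:catdiff}
Assume \eqref{eq:set}. For a.e.\ $x\in U\cap\Omega$ the function $(\md_xu)^2$ is a quadratic form, and
\[
\lim_{r\downarrow0}\fint_{B_r(x)}\Big|\frac{\sfd_\Y(u(x),u(y))}r-\md_xu(\varphi_{x,r}(y))\Big|^p\d\mm(y)=0.
\]
\end{theorem}
\begin{proof}
Let $G$ be a Haj\l asz gradient of $u$. We take $x$ outside its exceptional set, and require that $x$ be a density point of $U$, a Lebesgue point of $G^p$, and a point of approximate continuity of $\md\,u$ and of all $\d f_a$. We also require that Lemma \ref{le:blow} hold at $x$, as well as \eqref{eq:sobdiff} for all $f_a$. Put $N:=N_x$ and $q:=N^2/2$. Constants may depend on $x$.

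Let $R$ be the dilation constant in the Poincar\'e inequality. We write $o_*(1)$ for functions that tend to $0$ in probability, with respect to the normalized measure on $B_{Rr}(x)$, as $r\downarrow0$. Choose $c=c_r\in D$ with $\sfd_\Y(c,u(x))\le r^2$ and set
\[
h_r:=f_c/r,\qquad z_r:=\varphi_{x,r},\qquad\omega_r:=h_r\,\d f_c.
\]
For $\theta\le R$ we have
\begin{equation}\label{eq:hr}
h_r\le r+\theta(G(x)+G),\qquad|z_r|\le\theta\qquad\text{a.e.\ on }B_{\theta r}(x).
\end{equation}

\noindent\emph{Step 1: identification of $\omega_r$.} By \eqref{eq:sobdiff}, $(\sfd_\Y(c,a)-f_a)/r=-\d_xf_a(z_r)+o_*(1)$. So for fixed $a$ and $v$, Lemma \ref{le:evi} yields
\[
\omega_r(v)\le-N(v)\,\d_xf_a(z_r)+2RG(x)\sqrt{2N(v)\big(N(v)+\d_xf_a(v)\big)}+o_*(1).
\]
By the definition of $N$ there are $a_i\in D$ such that $-\d_xf_{a_i}$ converges to a linear form $\ell\le N$ with $\ell(v)=N(v)$. Then $N(v)\ell$ is a subgradient of the convex function $q$ at $v$. If $q$ is differentiable at $v$, with differential $q'(v)$, we conclude that $\omega_r(v)\le q'(v)(z_r)+o_*(1)$. Applying this also to $-v$,
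\begin{equation}\label{eq:omega}
\omega_r(v)=q'(v)(z_r)+o_*(1).
\end{equation}

\noindent\emph{Step 2: $q$ is quadratic.} Choose a basis $(e_i)$ of $\R^n$ made of differentiability points of $q$, and let $v=\sum_iv_ie_i$ be another such point. As $\omega_r$ is linear, \eqref{eq:omega} shows that $\xi:=q'(v)-\sum_iv_iq'(e_i)$ satisfies $\xi(z_r)=o_*(1)$. The function $\xi(z_r)$ is $C/r$-Lipschitz, so by doubling it tends to $0$ uniformly on $B_{r/2}(x)$. Lemma \ref{le:blow} now gives $\xi=0$. Thus $q'$ is a.e.\ equal to a linear map, and $q$ is a quadratic form.

\smallskip
\noindent\emph{Step 3: integration.} Let
\[
w_r:=\min\{h_r^2/2-q(z_r),\,1\}.
\]
On $B_{Rr}(x)$ the term $q(z_r)$ is bounded. Hence $w_r$ is there a bounded Lipschitz function of $(h_r,z_r)$, with constants independent of $r$. In particular it is Sobolev and $r|Dw_r|\le C(1+G)$. Since $q'(v)(z)=q'(z)(v)$, \eqref{eq:omega} says that
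\[
r\,\d\big(h_r^2/2-q(z_r)\big)=\omega_r-q'(z_r)=o_*(1).
\]
By \eqref{eq:sobdiff}, $r|Dw_r|=o_*(1)$. As $x$ is a Lebesgue point of $G^p$, it follows that $\fint_{B_{Rr}(x)}(r|Dw_r|)^p\,\d\mm\to0$. The Poincar\'e inequality gives constants $\kappa_r$ with $\fint_{B_r(x)}|w_r-\kappa_r|\,\d\mm\to0$.

By doubling the same holds on $B_{\theta r}(x)$ for each $\theta\in(0,1)$, and then \eqref{eq:hr} gives $\lims_r|\kappa_r|\le C\theta^2$. So $\kappa_r\to0$. Therefore $h_r-N(z_r)$ tends to $0$ in probability on $B_r(x)$. It is bounded by $C(1+G)$, so it also tends to $0$ in $p$-mean. To conclude, recall that $|h_r-\sfd_\Y(u(x),u(\cdot))/r|\le r$.
\end{proof}

\subsection{The energy and the Dirichlet problem}

Put $\overline\E_p:=\lims_{r\downarrow0}\E_{p,r}$. By compactness, every sequence $r_k\downarrow0$ has a subsequence along which, in each chart,
\begin{equation}\label{eq:young}
\d\nu_{x,r_k}(v)\,\d\mm(x)\weakto\d\sigma(x,v)=\d\sigma_x(v)\,\d\mm(x)\qquad\text{on }U\times I^n
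\end{equation}
for some probability measures $\sigma_x$. This subsequence depends neither on the target nor on the map.

\begin{theorem}\label{thm:caten}
Let $\X$ support a $p$-Poincar\'e inequality. Let $\Omega,\Y,\Z$ be as in \eqref{eq:set}, and let $\eta:\X\to[0,1]$ be Borel and vanish outside $\Omega$.
\begin{itemize}
\item[i)] If \eqref{eq:young} holds, then for every $u$ as in \eqref{eq:set}
\[
\lim_k\int\eta\,\kse^p_{p,r_k}[u]\,\d\mm=\int\eta(x)\int\md_xu(v)^p\,\d\sigma_x(v)\,\d\mm(x).
\]
\item[ii)] Let $u_i$ be as in \eqref{eq:set}, with $u_i\to u$ in $L^p$ and $\sup_i\overline\E_p(u_i)<\infty$. Then $u$ is as in \eqref{eq:set} and
\[
\lims_{r\downarrow0}\int\eta\,\kse^p_{p,r}[u]\,\d\mm\le\limi_i\,\lims_{r\downarrow0}\int\eta\,\kse^p_{p,r}[u_i]\,\d\mm.
\]
In particular $\overline\E_p$ is lower semicontinuous on $L^p(\X,\Y)$.
\item[iii)] The limit \eqref{eq:lim} exists for all $L^p$ maps into all $\CAT(0)$ spaces if and only if it exists for all real valued Lipschitz functions with bounded support.
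\end{itemize}
\end{theorem}
\begin{proof}
(i) By \eqref{eq:dom} we can work in one chart. By Theorem \ref{thm:catdiff}, \eqref{eq:dom} and \eqref{eq:mdG}, we can replace $\kse^p_{p,r_k}[u](x)$ by $\int(\md_xu)^p\,\d\nu_{x,r_k}$. The map $x\mapsto\eta(x)(\md_xu)^p$ belongs to $L^1(U,C(I^n))$. Approximate it in this space by continuous maps and use \eqref{eq:young}.

(ii) By Proposition \ref{prop:GT}, $u\in\ks^{1,p}$ and the $u_i$ have Haj\l asz gradients bounded in $L^p$. Choose $(r_k)$ realizing the left hand side and satisfying \eqref{eq:young}. For $1$-Lipschitz $f:\Z\to\R$, Lemma \ref{le:trunc} gives $\d(f\circ u_i)\weakto\d(f\circ u)$ in $L^p(U)$. Hence the functions $(x,v)\mapsto\d_x(f\circ u_i)(v)$ converge weakly in $L^p(\sigma)$. So every weak limit point of $\md_xu_i(v)$ in $L^p(\sigma)$ is at least $\md_xu(v)$. The claim follows from (i) and the weak lower semicontinuity of the norm.

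(iii) Assume that the limit exists for real valued Lipschitz functions with bounded support. Let $\sigma,\sigma'$ be two limits as in \eqref{eq:young}, and for $\xi\in(\R^n)^*$ put $\Phi(x,\xi):=\int|\xi(v)|^p\,\d(\sigma_x-\sigma_x')(v)$. By (i), $\int\Phi(x,\d_xf)\,\d\mm=0$ for all such functions $f$. Given any Lipschitz $f$ and a bounded open set $O$, apply this to
\[
f_k:=\min\{{\rm dist}(f,k^{-1}\mathbb Z),\ \sfd(\cdot,\X\setminus O)\}.
\]
These functions are equi-Lipschitz. By locality, $\d f_k=\pm\d f$ a.e.\ on $\{\sfd(\cdot,\X\setminus O)>1/k\}$ and $\d f_k=0$ a.e.\ outside $O$. In the limit we get $\int_O\Phi(x,\d_xf)\,\d\mm=0$. Taking $f=\xi\circ\varphi$ with $\xi$ rational shows that $\Phi(x,\cdot)=0$ for a.e.\ $x$.

If $N$ is a seminorm whose square is a quadratic form, then $N(v)^p=c_p\int|\xi(v)|^p\,\d\mathcal G(\xi)$, where $\mathcal G$ is the centred Gaussian measure with covariance $N^2$. By Theorem \ref{thm:catdiff}, the limit in (i) is therefore the same for $\sigma$ and $\sigma'$. This proves that \eqref{eq:lim} exists on $\ks^{1,p}(\X,\Y)$, and elsewhere it is $+\infty$. The converse is trivial.
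\end{proof}

For $u\in L^2(\Omega,\Y)$ the energy is defined in \cite{KS93} and \cite[Definition 5.4]{GT} as
\[
\E_2^\Omega(u):=\sup_{\eta\in C_c(\Omega,[0,1])}\ \lims_{r\downarrow0}\int\eta\,\kse^2_{2,r}[u]\,\d\mm.
\]
The next result removes the rectifiability assumption from \cite[Theorem 6.4]{GT}; see also \cite{Guo} for earlier work on this problem. Once lower semicontinuity is known, the proof follows \cite{KS93,GT}.

\begin{theorem}\label{thm:dir}
Let $\X$ be uniformly locally doubling and support a $2$-Poincar\'e inequality. Let $\Omega$ be bounded and open with $\mm(\X\setminus\Omega)>0$, and let $\Y$ be $\CAT(0)$. Then $\E_2^\Omega$ is convex and lower semicontinuous on $L^2(\Omega,\Y)$. If $\E^\Omega_2(\bar u)<\infty$, then $\E_2^\Omega$ has a unique minimizer among the maps $u$ with $\sfd_\Y(u,\bar u)\in W_0^{1,2}(\Omega)$.
\end{theorem}
\begin{proof}
Embed $\Y$ in $\Z:=\ell^\infty(\Y)$ with $\bar y\mapsto0$. Given $\eta$, take a Lipschitz function $\vartheta:\X\to[0,1]$ with compact support in $\Omega$ and equal to $1$ near $\supp(\eta)$. The triangle inequality gives
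\[
\overline\E_2(\vartheta u)\le2\E_2^\Omega(u)+2\,\Lip(\vartheta)^2\int_\Omega\sfd_\Y^2(u,\bar y)\,\d\mm.
\]
Apply Theorem \ref{thm:caten}(ii) to the maps $\vartheta u_i$ on the interior of $\{\vartheta=1\}$, and take the supremum in $\eta$. This proves lower semicontinuity. The same cut-off and Proposition \ref{prop:GT}(ii) show that a real valued $f\in L^2(\Omega)$ of finite energy is in $W^{1,2}(\Omega)$, with $\int\eta|Df|^2\le C\limi_r\int\eta\,\kse_{2,r}^2[f]$.

Let $u,v$ have finite energy, let $m$ be their pointwise midpoint, and put $\delta:=\sfd_\Y(u,v)$. Quadrilateral comparison gives $2\kse_{2,r}^2[m]+\frac12\kse_{2,r}^2[\delta]\le\kse_{2,r}^2[u]+\kse_{2,r}^2[v]$, see \cite[proof of Lemma 6.2]{GT}. Hence, for some $c>0$,
\begin{equation}\label{eq:conv}
2\E_2^\Omega(m)+c\int_\Omega|D\delta|^2\,\d\mm\le\E_2^\Omega(u)+\E_2^\Omega(v).
\end{equation}
Together with lower semicontinuity, this gives convexity.

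If $u,v$ satisfy the boundary condition, then $\delta$ and $\sfd_\Y(m,\bar u)$ are bounded by $\sfd_\Y(u,\bar u)+\sfd_\Y(v,\bar u)$. They therefore lie in $W_0^{1,2}(\Omega)$ by \cite[Proposition 5.2]{GT}. On this space $\|f\|_2\le C\||Df|\|_2$ \cite[Lemma 6.3 and Remark 3.17]{GT}. So \eqref{eq:conv} shows that every minimizing sequence $(u_i)$ is Cauchy in $L^2(\Omega,\Y)$, and that there is at most one minimizer. The functions $\sfd_\Y(u_i,\bar u)$ are bounded in $W_0^{1,2}(\Omega)$, which is reflexive by \cite[Theorem 2.8]{GT}. Hence the limit of $(u_i)$ satisfies the boundary condition, and it is a minimizer.
\end{proof}

\section{Examples}

We use variants of the Laakso diamond space, see \cite{LP}. For $j\ge0$ let $S_j\subset[0,1]$ be a union, possibly empty, of closed $4$-adic intervals of length $4^{-j}$. We construct weighted metric graphs $\X_j$, with edges of length $4^{-j}$ and a height function $\pi:\X_j\to[0,1]$. Start from $\X_0=[0,1]$ with Lebesgue measure. To obtain $\X_{j+1}$, cut each edge $e$ of $\X_j$ into four. If $\pi(e)\subset S_j$, replace the middle half of $e$ by two parallel copies with the same endpoints, each carrying half of the mass. The two copies form a square.

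The projections $\X_{j+1}\to\X_j$ are open, simplicial after subdivision, and measure preserving, and their fibres have diameter at most $2\cdot4^{-j-1}$. Degrees are at most $3$, and masses of adjacent edges differ by a factor of at most $2$. At each interior vertex the incoming and outgoing masses agree. So the system is admissible in the sense of Cheeger and Kleiner. By \cite[Theorem 1.1 and Section 9]{CK15}, its limit $(\X,\sfd,\mm)$ is doubling, supports a $1$-Poincar\'e inequality, and has one dimensional tangent spaces. The projections $P_j:\X\to\X_j$ preserve the measure, $\pi_*\mm=\mathcal L^1|_{[0,1]}$, and
\begin{equation}\label{eq:proj}
\sfd_{\X_j}(P_jx,P_jy)\le\sfd(x,y)\le\sfd_{\X_j}(P_jx,P_jy)+4^{-j}.
\end{equation}
Indeed, later steps do not change the distances between vertices, and the preimage of an edge of $\X_j$ has diameter $4^{-j}$. We call such a preimage a $j$-cell.

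\begin{theorem}\label{thm:ex}\
\begin{itemize}
\item[i)] Let $S_0,S_1,\ldots$ list all $4$-adic intervals in order of non-increasing length. Then $\X$ is flat in measure and has no rectifiable subset of positive measure.
\item[ii)] Let $S_j=[0,1]$ if $j$ is a perfect square, and $S_j=\emptyset$ otherwise. Then the limit \eqref{eq:lim} fails to exist for every $p\in(1,\infty)$, every $\CAT(0)$ space $\Y$ and every non-constant $u\in\ks^{1,p}(\X,\Y)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Fix $R,L\in\N$ and let $4^{-i-1}<r\le4^{-i}$ with $i>L$. The vertices of $\X_{i+L}$ of degree other than $2$ lie over
\[
F:=4^{L-i}\mathbb Z\cup S_{i-L}\cup\dots\cup S_{i+L}.
\]
If ${\rm dist}(\pi(x),F)>Rr$, the ball $B_{Rr}(P_{i+L}x)$ is an interval. By \eqref{eq:proj}, $B_{Rr}(x)$ is then $4^{1-L}r$-close to an interval of length $2Rr$. The remaining points have measure at most
\[
CR\,4^{-L}+\sum_{|j-i|\le L}\big(\mathcal L^1(S_j)+2Rr\big).
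\]
Letting first $r\downarrow0$ and then $L\to\infty$ shows that $\X$ is flat in measure.

If $\pi(x)$ is not a $4$-adic rational, then for infinitely many $j$ the $j$-cell of $x$ contains the four vertices of a square, with sides $4^{-j-1}$ and diagonals twice as long. This configuration does not embed isometrically in $\R$. So $\X$ is not flat at $x$ along the corresponding scales $4^{-j}$. But the first part of the proof of Proposition \ref{prop:rect} shows that, at a.e.\ point of a rectifiable subset, $\X$ is flat along all sequences.

(ii) We first study $K_r:=(p+1)\kse^p_{p,r}[\pi]$, which is uniformly bounded. Let $j=k^2$, $r_k:=4^{-j}/8$ and $r_k':=4^{-j-k}$. The graph $\X_{(k+1)^2}$ is a subdivision of $\X_{j+1}$, and $4^{-(k+1)^2}=o(r_k')$. By \eqref{eq:proj} we can thus compute $K_{r_k}$ and $K_{r_k'}$ on $\X_{j+1}$, up to a uniform error $o(1)$. There $K_r=1$ at every point whose $r$-ball contains only vertices of degree $2$. Hence $K_{r_k'}\to1$ in measure.

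For the scale $r_k$, consider an edge of $\X_j$ whose endpoints have degree $2$. The other edges have total measure $O(4^{(k-1)^2-k^2})$. Over our edge lie two branch points of $\X_{j+1}$. Rescale so that $r_k=1$ and the edge has density $1$; the edge then has length $8$. Each branch point is the centre of a tripod with legs of length $2$, one of density $1$ and two of density $\frac12$.

On the heavy leg $K_{r_k}=1$. Consider a point on a light leg at distance $s\in(0,1)$ from the centre, and put $t:=1-2s$. The increment of $\pi$ pushes the measure on the unit ball forward to $\mathcal L^1|_{(-1,1)}-\frac12\mathcal L^1|_{(t,1)}$. Therefore at this point
\[
K_{r_k}-1=\frac{2-\frac12(1-t|t|^p)}{2-s}-1=-\frac{t(1-|t|^p)}{3+t}.
\]
The integral of $K_{r_k}-1$ over the two light legs is thus
\[
\kappa_p:=-\frac12\int_{-1}^1\frac{t(1-|t|^p)}{3+t}\,\d t=\int_0^1\frac{t^2(1-t^p)}{9-t^2}\,\d t>0.
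\]
So the mean of $K_{r_k}$ on the $j$-cell is $1+\kappa_p/4+o(1)$. As the cells shrink, $K_{r_k}\weakto1+\kappa_p/4$ weakly$^*$ in $L^\infty(\X)$.

Now let $u\in\ks^{1,p}(\X,\Y)$. Since tangent spaces are one dimensional and $\lip(\pi)=1$, \eqref{eq:cheeger} gives $\|\cdot\|_x=|\d_x\pi(\cdot)|$. Hence $\md_xu=g(x)|\d_x\pi(\cdot)|$, with $g\in L^p$ by \eqref{eq:mdG}. Theorem \ref{thm:catdiff} and \eqref{eq:dom} yield
\[
(p+1)\E_{p,r}(u)=\int g^pK_r\,\d\mm+o(1).
\]
The limits along $(r_k')$ and $(r_k)$ are $\|g\|_p^p$ and $(1+\kappa_p/4)\|g\|_p^p$. If they agree, then $g=0$. In that case $|Du|=0$ by Proposition \ref{prop:GT}(ii), and $u$ is constant by the Poincar\'e inequality.
\end{proof}

\begin{remark}[Dependence on the target]
On the Heisenberg group the limit \eqref{eq:lim} exists for real valued Lipschitz functions with bounded support, by Pansu's theorem and homogeneity. By Theorem \ref{thm:caten} it exists for all $\CAT(0)$ targets. The group is isometric to its own blow-ups and is not a normed space. So by Theorem \ref{thm:main} the limit fails to exist for some Lipschitz map into $c_0$.
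\end{remark}

\begin{remark}[The exponents in Theorem \ref{thm:gamma} are sharp]
Let $p\ge1$, $\X=[-1,1]$, $\mm=a(x)|x|^{p-1}\d x$ and $u=\chi_{(0,1]}$. If $a\equiv1$, then by scaling $\E_{p,r}(u)$ equals a constant $\kappa>0$ for $r<\frac12$. Now let $a$ be alternately $1$ and $2$ on the sets $\{t_{k+1}<|x|\le t_k\}$, where $t_0=1$ and $t_{k+1}/t_k\to0$. Along $r=\sqrt{t_kt_{k+1}}$ the energies accumulate at both $\kappa$ and $2\kappa$. This space is doubling and strongly rectifiable. It supports a $q$-Poincar\'e inequality for every $q>p$, and a $1$-Poincar\'e inequality when $p=1$. Hence existence of the limit on all of $L^p$ extends neither to weaker Poincar\'e inequalities nor to $p=1$.
\end{remark}

\end{document}
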